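\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\intr}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\title{Seven barycentric cuts through a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every convex body in $\R^n$, $n\ge4$, has an interior point that is the centroid of at least seven hyperplane sections. This improves the previous bound of five and settles the two lowest open cases, $n=5$ and $n=6$, of Gr\"unbaum's conjecture that some point is the centroid of $n+1$ sections.
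\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K\subseteq\R^n$ be a convex body (compact convex set with nonempty interior). A hyperplane $H$ is a {\em barycentric cut} through $p\in\intr K$ if $p$ is the centroid of $K\cap H$. These cuts are the positions in which the volume of $K$ on one side of a hyperplane turning about $p$ is stationary, so they are closely tied to halfspace depth. In 1961 Gr\"unbaum~\cite{Gr61} asked whether every $K$ has a point with at least $n+1$ barycentric cuts. The affirmative answer is now known as Gr\"unbaum's conjecture.

The planar case is classical. Gr\"unbaum~\cite[Section~6.2]{Gr63} proposed a general proof in which the halfspaces of least volume through a deepest point cover the space. Pat\'akov\'a, Tancer and Wagner~\cite{PTW} found a gap in it. They showed that the covering argument gives three such halfspaces, and obtained a fourth cut for $n\ge3$, which settles $n=3$. Neither of the two natural choices of $p$ works in general. The centroid of $K$ can have a single cut, as shown by Myroshnychenko, Tatarko and Yaskin~\cite{MTY} for $n\ge5$ and by Wang, Xiong and Yang~\cite{WXY} in the remaining dimensions $n\ge3$, and Jiao and Zhu~\cite{JZ} showed that a deepest point can have fewer than $n+1$ cuts when $n\ge4$. Jiao and Zhu also proved that some point has five cuts, which settles $n=4$. As far as we know, five was the best general bound, and the conjecture was open for every $n\ge5$.

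We raise the bound to seven, with no assumption of smoothness or general position.

\begin{theorem}\label{thm:main}
Every convex body in $\R^n$, $n\ge4$, has an interior point with at least seven barycentric cuts. In particular, Gr\"unbaum's conjecture holds in $\R^5$ and in $\R^6$.
\end{theorem}

Five is the limit of what Morse theory extracts from three minimal halfspaces at a single point. Three local minima of the volume function force two mountain passes, and these five critical points, together with their antipodes, already satisfy all the Morse inequalities on the sphere. To go further we have to let the point move.

One ingredient of our proof echoes the case distinction used by Cheng and Basu~\cite{CB} for Oertel's centerpoint conjecture. They cover a slice by halfspaces of small mass, reduce by Helly's theorem to two halfspaces or to three with concurrent boundaries, and in the second case exploit the alternating pattern that the three create. We make an analogous distinction between two and three at every point $p$, for the halfspaces through $p$ whose volume is locally minimal. Their area inequalities play no role here, and our proof rests on a degree argument. A topological study of families of functions on a sphere also underlies Pardon's proof~\cite{Pardon} of the concurrent normals conjecture in $\R^4$.

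Two locally minimal halfspaces never cover the space, because the complement of one is locally maximal. Hence, where there are at most two, they single out a direction on the short arc between their normals (Lemma~\ref{lem:two}). Where there are three, and no point has seven cuts, there are exactly two passes. The alternating sum of the three minima and the two passes is then a formal sum of directions of total weight one, and it depends continuously on $p$ (Lemma~\ref{lem:three}). After doubling, the two selections can be joined along the common boundary of their domains (Lemma~\ref{lem:glue}). Near $\partial K$ both point outward, and this contradicts the fact that the outward direction has degree one.

\section{Critical halfspaces}\label{sec:critical}

Throughout, $n\ge4$, $m=n-1$, and $S$ is the unit sphere of $\R^n$, which has dimension $m\ge3$. Write $|\cdot|$ for volume, and assume that $|K|=1$ and $0\in\intr K$. For $p\in K$ and $u\in S$, put
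\[
f_p(u)=\bigl|K\cap\{x:\ip{u}{x-p}\ge0\}\bigr|-\tfrac12 .
\]
This function is continuous in $(p,u)$ and odd in $u$. If the hyperplane $\{x:\ip ux=r\}$ meets $\intr K$, let $\alpha(u,r)>0$ and $\kappa(u,r)\in\intr K$ be the $m$-dimensional volume and the centroid of its intersection with $K$. For $p\in\intr K$, Dupin's classical formula (see~\cite{PTW}) reads
\begin{equation}\label{eq:gradient}
\nabla f_p(u)=\alpha(u,\ip up)\,\bigl(\kappa(u,\ip up)-p\bigr).
\end{equation}
The barycentric cuts through $p$ therefore correspond to the antipodal pairs of critical points of $f_p$. Call $p\in\intr K$ {\em generic} if, at every critical point of $f_p$, the gradient is differentiable and its derivative, the Hessian, is invertible.

\begin{lemma}\label{lem:generic}
The gradient $\nabla f_p(u)$ is locally Lipschitz on $\intr K\times S$. Almost every $p\in\intr K$ is generic, and a generic point has an odd number of barycentric cuts.
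\end{lemma}

\begin{proof}
Given a hyperplane that meets $\intr K$, choose temporary coordinates in which it is $\{x_n=0\}$ and $0\in\intr K$, and let $\gamma$ be the gauge of $K$. Nearby hyperplanes are graphs $x_n=\ip\eta y+\tau$, and their sections project onto the sets $\{y\in\R^m:\gamma(y,\ip\eta y+\tau)\le1\}$. The function of $y$ appearing here is convex and at most $1/2$ at $y=0$. On bounded sets it changes by $O(\varepsilon)$ when $(\eta,\tau)$ changes by $\varepsilon$. So each of two such sets, scaled by $1-O(\varepsilon)$, lies in the other. It follows that $\alpha$ and $\kappa$ are locally Lipschitz, and by \eqref{eq:gradient} so is the gradient.

The domain of $\kappa$ has dimension $n$. By Rademacher's theorem and the area formula, for almost every $p$ the map $\kappa$ has an invertible derivative at every point of $\kappa^{-1}(p)$. By \eqref{eq:gradient}, such a point $p$ is generic. Finally, $\nabla f_p(-u)=\nabla f_p(u)$, so the gradient is a section of the bundle over $\RP^m$ with fiber $u^\perp$. The top Stiefel--Whitney class of this bundle is nonzero, so a section whose zeros are all nondegenerate has an odd number of them.
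\end{proof}

Near the boundary of $K$ the critical points separate into two groups. For $p\ne0$ and $\delta>0$, put $e(p)=p/\|p\|$ and $C^\pm(p)=\{u\in S:\pm\ip u{e(p)}\ge\delta\}$.

\begin{lemma}\label{lem:boundary}
There are $\lambda\in(0,1)$ and $\delta>0$ such that the following holds for $B=\lambda K$ and every $p\in\partial B$. Each critical point $u$ of $f_p$ satisfies either $f_p(u)<-1/4$ and $u\in C^+(p)$, or $f_p(u)>1/4$ and $u\in C^-(p)$. Moreover, $\{f_p\le0\}$ is connected.
\end{lemma}

\begin{proof}
Choose $\delta$ so that the distance from $0$ to $\partial K$ exceeds $\delta\max_{x\in K}\|x\|$. Suppose that $p_k\to q\in\partial K$, that $u_k$ is critical for $f_{p_k}$, and that $u_k\to u$. The hyperplane through $q$ with normal $u$ supports $K$, since otherwise the continuity of $\kappa$ would put $q$ in $\intr K$. Hence either $f_q(u)=-1/2$ and $\ip u{e(q)}>\delta$, or $f_q(u)=1/2$ and $\ip u{e(q)}<-\delta$. By compactness, the first assertion holds for all $\lambda$ close to $1$. We also take $\lambda$ so close to $1$ that $|f_{\lambda q}-f_q|\le1/8$ for all $q\in\partial K$.

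Let $p=\lambda q$, and let $\nu$ be an outer unit normal of $K$ at $q$. Since $0$ is a regular value of $f_p$, each component of $\{f_p\le0\}$ contains a local minimum $u$. Then $f_q(u)<-1/8$, and in particular $u\ne-\nu$. As $\ip\nu{x-q}\le0$ on $K$, the function $f_q$ does not increase along the short arc from $u$ to $\nu$. Thus $f_p<0$ on this arc, and every component contains $\nu$.
\end{proof}

We also need the Morse theory of possibly degenerate critical points; see~\cite[Chapter~8]{MW} and~\cite[Chapter~I]{Chang}. Homology has rational coefficients. Let $f\colon S\to\R$ have a Lipschitz gradient and finitely many critical points, and write $F_h=\{f\le h\}$. For a critical point $x$, put
\[
\beta_k(x)=\dim H_k\bigl(F_{f(x)},F_{f(x)}\setminus\{x\}\bigr),\qquad P_x(t)=\sum_k\beta_k(x)t^k .
\]
In the following standard facts, $Q$ denotes a polynomial with nonnegative integer coefficients.
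\begin{itemize}
\item[(M1)] $P_x$ is a polynomial. It equals $1$ at a local minimum and $t^m$ at a local maximum, and $\beta_0(x)=0$ unless $x$ is a local minimum. If the Hessian at $x$ exists, is invertible and has index $k$, then $P_x=t^k$. (Deform $f$ linearly to its second-order Taylor polynomial in a chart; the critical point stays uniformly isolated.)
\item[(M2)] If $h<h'$ are regular values or $\pm\infty$, then $\sum_{h<f(x)<h'}P_x$ is the Poincar\'e polynomial of the pair $(F_{h'},F_h)$ plus $(1+t)Q$.
\item[(M3)] Let $U$ be a small ball around $x$, and let $g$ be another such function that is sufficiently $C^1$-close to $f$. Then the polynomials of the critical points of $g$ in $U$ add up to $P_x+(1+t)Q$.
\item[(M4)] For every $h$ and all small $\varepsilon>0$, the set $F_h$ is a deformation retract of $F_{h+\varepsilon}$.
\end{itemize}

\section{A gluing lemma}\label{sec:gluing}

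In this section we assume that
\begin{equation}\label{eq:assume}
\text{no point of $\intr K$ has more than six barycentric cuts.}
\end{equation}
Then each $f_p$, $p\in\intr K$, has finitely many critical points. Its local minima are strict, so they persist under small changes of $p$, and its global minimum is negative. Its local maxima are the antipodes of its local minima. In particular, {\em two local minima are never antipodal.}

Let $V$ be the open set of those $p\in\intr K$ for which $f_p$ has at least three local minima, and put
\[
D=\overline V\cap B,\qquad E=B\setminus V,\qquad O=D\cap E.
\]
The compact sets $D$ and $E$ cover $B$. We define one selection on each.

A {\em cycle} is a finite formal sum of points of $S$ with integer weights, and $\Z[S]$ is the free abelian topological group of all cycles. Sums and differences of points of $S$ are understood in this group, except in \eqref{eq:sigma}. In every cycle that we use, the absolute values of the weights add up to at most $10$. On this compact subset of $\Z[S]$, convergence is weak convergence of signed measures. Thus points may merge, and nearby points of opposite weights may cancel. For $p\in\partial B$, we call a cycle {\em outward at $p$} if it is supported in $C^+(p)\cup C^-(p)$ and its total weight on $C^-(p)$ is zero.

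Suppose that $f_p$ has exactly two local minima $a,a'$. Let $\ell_p$ be the infimum, over all paths from $a$ to $a'$, of the maximum of $f_p$ on the path. It exceeds both $f_p(a)$ and $f_p(a')$. For $b\in\{a,a'\}$ put $w(b)=\max\{-f_p(b),0\}\,(\ell_p-f_p(b))$, and define
\begin{equation}\label{eq:sigma}
\sigma(p)=\frac{w(a)\,a+w(a')\,a'}{\|w(a)\,a+w(a')\,a'\|}\in S,
\end{equation}
where the sums are taken in $\R^n$. The denominator is nonzero because $a'\ne-a$ and a global minimum has positive weight. If $f_p$ has a single local minimum $a$, put $\sigma(p)=a$.

\begin{lemma}\label{lem:two}
The map $\sigma\colon E\to S$ is continuous, and $\sigma(p)\in C^+(p)$ for $p\in E\cap\partial B$.
\end{lemma}

\begin{proof}
Let $p_k\to p$ in $E$. If $f_p$ has two local minima, then so does $f_{p_k}$ for large $k$, and the minima and the levels $\ell_{p_k}$ converge to those of $f_p$. Suppose now that $f_p$ has a single local minimum $a$. Global minima $a_k$ of $f_{p_k}$ converge to $a$, so it remains to consider a subsequence along which there is a second local minimum $a_k'\to z$. If $z=a$, then $\sigma(p_k)\to a$, since $\sigma(p_k)$ lies on the short arc from $a_k$ to $a_k'$. If $z\ne a$, then $f_p(z)>f_p(a)$. For every regular value $h>f_p(z)$ the set $\{f_p\le h\}$ is path-connected, because each of its components contains a local minimum. Hence $\ell_{p_k}\to f_p(z)$. Thus $w(a_k')\to0$, while $w(a_k)$ has a positive limit, and again $\sigma(p_k)\to a$.

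For $p\in\partial B$, the minima of positive weight lie in the convex cap $C^+(p)$ by Lemma~\ref{lem:boundary}, and so does $\sigma(p)$.
\end{proof}

For $p\in D$, define the cycle
\[
X_p=\sum_x\bigl(\beta_0(x)-\beta_1(x)\bigr)\,x,
\]
where $x$ ranges over the critical points of $f_p$.

\begin{lemma}\label{lem:three}
The cycle $X_p$ has total weight $1$, depends continuously on $p\in D$, and is outward at every $p\in D\cap\partial B$. If $p\in D$ and $h$ is a regular value of $f_p$, then $H_k(\{f_p\le h\})=0$ for $1\le k\le m-2$.
\end{lemma}

\begin{proof}
By (M2), for $p\in\intr K$ we can write $\sum_xP_x=1+t^m+(1+t)Q_p$. Let $q\in V$ be generic, and let $c_k$ be the number of critical points of $f_q$ of index $k$. Then $c_0\ge3$ and $c_1\ge c_0-1$. The antipode of a point of index $k$ has index $m-k$, and $m\ge3$, so the points of indices $0$ and $1$ give $c_0+c_1$ distinct cuts. By \eqref{eq:assume} and Lemma~\ref{lem:generic}, there are at most five cuts. Hence $c_0=3$, $c_1=2$, and the antipodes of these points are the only other critical points. That is, $Q_q=2+2t^{m-1}$.

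If $p'$ is close enough to $p$, then (M3) gives
\begin{equation}\label{eq:local}
Q_{p'}=Q_p+\sum_xQ^x,
\end{equation}
where $Q^x$ is the polynomial that (M3) provides at the critical point $x$ of $f_p$. Every $p\in D$ is a limit of generic points of $V$, so
\begin{equation}\label{eq:gap}
Q_p\le2+2t^{m-1}\quad\text{coefficientwise, for all }p\in D.
\end{equation}
In particular, $Q_p$ has no linear term. Now, for any polynomial $Q$, the constant coefficient of $(1+t)Q$ minus its linear coefficient is the negative of the linear coefficient of $Q$. Therefore $X_p$ has total weight $1$. If both $p$ and $p'$ lie in $D$, then no $Q^x$ in \eqref{eq:local} has a linear term, so the weight of $X_{p'}$ near each $x$ equals the weight of $X_p$ at $x$. This proves continuity.

Let $F=\{f_p\le h\}$ with $h$ regular. Apply (M2) to $F$ and to the pair $(S,F)$, with remainders $Q^-$ and $Q^+$. The exact sequence of the pair gives $Q_p=Q^-+Q^++Q^0$, where the coefficient of $t^k$ in $Q^0$ is the dimension of the kernel of $H_k(F)\to H_k(S)$. By \eqref{eq:gap}, $H_k(F)=0$ for $1\le k\le m-2$, and $Q^-$ has no linear term. So the weight of $X_p$ on $F$ is the number of components of $F$. Taking $h=0$ and using Lemma~\ref{lem:boundary}, we find that $X_p$ is outward at $p\in\partial B$.
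\end{proof}

Both selections are defined on $O$. Write $O=O_1\cup O_2$, where $f_p$ has $i$ local minima for $p\in O_i$. By \eqref{eq:gap} and (M1),
\[
X_p=a=\sigma(p)\quad\text{on }O_1,\qquad X_p=a+a'-s\quad\text{on }O_2.
\]
Here $a$ is a global minimum, $a'$ is the other local minimum, and $s$ is the unique critical point with $\beta_1(s)\ne0$. By (M1), $s\notin\{\pm a,\pm a'\}$. The set $O_2$ is open in $O$, and on it both $\{a,a'\}$ and $s$ vary continuously.

We would like to contract $X_p-\sigma(p)$ along great circles to $a$ and to $a'$. This may be discontinuous at a point of $O_1$, because $a'$ and $s$ may cancel at the antipode of $a$. We will prevent this by moving $s$ to $a'$ at the moment when $f_p(a')$ becomes positive. The next lemma supplies the set within which it moves. A compact set is {\em acyclic} if it has the rational \v Cech cohomology of a point.

\begin{lemma}\label{lem:basin}
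For $p\in O_2$ with $f_p(a')=0$, let $Y_p$ be the closure of the component of $\{f_p<\ell_p\}$ that contains $a'$.
\begin{itemize}
\item[(i)] $Y_p$ is acyclic, contains $a'$ and $s$, and contains none of $-a,-a',-s$.
\item[(ii)] Let $p_k$ be such points, with $p_k\to p\in O$. If $p\in O_2$, then every limit of points $y_k\in Y_{p_k}$ lies in $Y_p$. If $p\in O_1$, then the diameter of $Y_{p_k}$ tends to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $f=f_p$ and $\ell=\ell_p$. The local maxima are $-a$ and $-a'$, and $f(-a')=0$. So $-a$ is the only global maximum, and $0<\ell<f(-a)$. For a regular value $h$ slightly above $\ell$, the set $F_h$ is connected, since each of its components contains $a$ or $a'$. Its complement is also connected, since each component contains a local maximum and $-a'\in F_h$. Alexander duality and Lemma~\ref{lem:three} show that $F_h$ is acyclic. By (M4), $F_\ell$ is acyclic and path-connected.

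The set $\{f<\ell\}$ has exactly two components, $W\ni a$ and $W'\ni a'$. There is no local minimum at level $\ell$, so $F_\ell=\overline W\cup Y_p$. The intersection $\overline W\cap Y_p$ consists of critical points at level $\ell$, and is therefore finite. By the Mayer--Vietoris sequence it is a single point $z$, and $Y_p$ is acyclic. Removing $z$ disconnects $F_\ell$, so $\beta_1(z)\ne0$. Hence $z=s$, and $f(s)=\ell$. On $Y_p$ we have $0\le f\le\ell$, with $f=0$ only at $a'$. This excludes $-a$, $-a'$ and $-s$.

(ii) Denote the special points of $f_{p_k}$ by $a_k,a_k',s_k$. We may assume that $Y_{p_k}$ converges in the Hausdorff metric to a set $Y$. Each $Y_{p_k}$ is connected and forward invariant under the descending gradient flow of $f_{p_k}$. By Lemma~\ref{lem:generic}, $Y$ has the same two properties for $f_p$.

If $p\in O_1$, then $a_k\to a$ and $X_{p_k}\to a$, so the distance from $a_k'$ to $s_k$ tends to $0$. Hence $\ell_{p_k}=f_{p_k}(s_k)\to0$, and $f_p=0$ on $Y$. By invariance, $Y$ consists of critical points, and being connected it is a single point.

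If $p\in O_2$, then $f_p(a')=0$, $\ell_{p_k}\to\ell_p$, and $a'\in Y\subseteq\overline W\cup Y_p$. A point of $W$ is joined to $a$ by a path on which $f_p<\ell_p$. For large $k$, a fixed neighborhood of it therefore lies in the component of $\{f_{p_k}<\ell_{p_k}\}$ that contains $a_k$. Thus $Y\cap W=\emptyset$. A noncritical point of $\overline W$ flows into $W$, so $Y\cap\overline W$ is finite. Then $Y\setminus Y_p$ is a finite open subset of the connected set $Y$ and does not contain $a'$, so it is empty.
\end{proof}

\begin{lemma}\label{lem:glue}
There are a compact metric space $\widetilde O$, a continuous surjection $\pi\colon\widetilde O\to O$ with acyclic fibers, and a homotopy $\Phi\colon\widetilde O\times[0,2]\to\Z[S]$ from $2X_{\pi(\cdot)}$ to $2\sigma(\pi(\cdot))$. Over each $p\in O\cap\partial B$, all values of $\Phi$ are outward at $p$.
\end{lemma}

\begin{proof}
Extend the definition of $Y_p$ to all $p\in O_2$ by putting $Y_p=\{s\}$ if $f_p(a')<0$, and $Y_p=\{a'\}$ if $f_p(a')>0$. In all three cases $Y_p$ is acyclic and avoids $-a$, $-a'$ and $-s$. Define
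\[
\widetilde O=\{(p,\,s-y):p\in O_2,\ y\in Y_p\}\ \cup\ (O_1\times\{0\})\ \subseteq\ O\times\Z[S],
\]
and let $\pi$ be the first projection. Its fibers are single points or copies of $Y_p$.

We check that $\widetilde O$ is closed. For limits over $O_2$, this follows from Lemma~\ref{lem:basin}(ii) and from $a',s\in Y_p$ when $f_p(a')=0$. If $p_k\in O_2$ tends to a point of $O_1$ and $y_k\in Y_{p_k}$, we need $s_k-y_k\to0$. This is trivial when $f_{p_k}(a_k')<0$. It follows from the continuity of $X$ when $f_{p_k}(a_k')>0$, and from Lemma~\ref{lem:basin}(ii) when $f_{p_k}(a_k')=0$.

Over $O_1$, let $\Phi$ be constant and equal to $2a$. Over $O_2$, as $\theta$ runs through $[0,1]$, let $y_\theta$ move uniformly along the short arc from $s$ to $y$, and put $\Phi_\theta=2(a+a'-y_\theta)$. This is continuous over $O_2$ because $y\ne-s$. It is continuous at points over $O_1$ because the length of the arc tends to $0$ there.

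For $b\in S$, let $R^b_\theta$, $0\le\theta\le1$, be the contraction of $S\setminus\{-b\}$ to $b$ along great circles, extended linearly to cycles. Over $O_2$, put
\[
\zeta=a+a'-y-\sigma(p),\qquad \Phi_{1+\theta}=2\sigma(p)+R^a_\theta(\zeta)+R^{a'}_\theta(\zeta).
\]
None of $a,a',y,\sigma(p)$ equals $-a$ or $-a'$, so this is well defined. The formula is symmetric in $a$ and $a'$, so it remains continuous when the two minima exchange their order; this is the reason for doubling. At $\theta=0$ it gives $2(a+a'-y)$. At $\theta=1$ it gives $2\sigma(p)$, because $\zeta$ has total weight zero.

It remains to check continuity along a sequence with $p_k\in O_2$ and $p_k\to p\in O_1$. If $f_{p_k}(a_k')>0$, then $y_k=a_k'$ and $\sigma(p_k)=a_k$, so $\zeta=0$ and $\Phi_{1+\theta}=2a_k\to2a$. Otherwise, pass to a subsequence with $a_k'\to z$. Then $s_k$ and $y_k$ also tend to $z$, while $a_k$ and $\sigma(p_k)$ tend to $a$. Since $f_p(z)\le0<f_p(-a)$, we have $z\ne-a$. Both contractions are therefore continuous near these limits, and $\Phi_{1+\theta}\to2a$ uniformly in $\theta$.

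Finally, let $p\in O\cap\partial B$. If $p\in O_1$, then $a\in C^+(p)$ and we are done. If $p\in O_2$, then $f_p(a')\ne0$ by Lemma~\ref{lem:boundary}, and $s$ lies in the same cap as $a'$ because $X_p$ is outward. If this cap is $C^+(p)$, the whole homotopy takes place in $C^+(p)$. If it is $C^-(p)$, the first half cancels $s$ against $a'$ inside $C^-(p)$, and the second half is constant and equal to $2a$. In both cases all values are outward.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We use two classical results. By the Dold--Thom theorem~\cite{DT}, each component of $\Z[S]$ is an Eilenberg--MacLane space $K(\Z,m)$, and the inclusion of $S$ generates $\pi_m$ of its component. Hence there is a class $\iota\in H^m(\Z[S];\Q)$ whose pullback $\omega\in H^m(S;\Q)$ under $u\mapsto2u$ is nonzero. By the Vietoris--Begle theorem~\cite[Section~6.9]{Spanier}, a continuous surjection between compact Hausdorff spaces with acyclic fibers induces isomorphisms in rational \v Cech cohomology.

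\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose for a contradiction that \eqref{eq:assume} holds. Take disjoint copies of $D$, of $\widetilde O\times[0,2]$ and of $E$. Attach one end of the cylinder to $D$ and the other end to $E$, both by the map $\pi$ of Lemma~\ref{lem:glue}, and call the resulting compact Hausdorff space $\widetilde B$. It has a natural projection $\Pi\colon\widetilde B\to B$. The fiber of $\Pi$ over $p\notin O$ is a point, and the fiber over $p\in O$ is the suspension of $\pi^{-1}(p)$. All fibers are thus acyclic. Putting $\Sigma=\Pi^{-1}(\partial B)$, we conclude that $\check H^m(\widetilde B;\Q)=0$ and that $\Pi^*\colon\check H^m(\partial B;\Q)\to\check H^m(\Sigma;\Q)$ is an isomorphism.

By Lemmas~\ref{lem:two}, \ref{lem:three} and~\ref{lem:glue}, the maps $2X$ on $D$, $\Phi$ on the cylinder and $2\sigma$ on $E$ form a continuous map $\Psi\colon\widetilde B\to\Z[S]$. Its values have total weight $2$, and over each $p\in\partial B$ they are outward at $p$. Contracting the caps $C^+(p)$ and $C^-(p)$ to their centers $e(p)$ and $-e(p)$ deforms $\Psi|_\Sigma$ to the map $2e\circ\Pi$. Consequently,
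\[
(\Psi^*\iota)|_\Sigma=\Pi^*e^*\omega .
\]
The left side is zero, since $\Psi^*\iota\in\check H^m(\widetilde B;\Q)=0$. The right side is nonzero, since $e\colon\partial B\to S$ is a homeomorphism. This contradiction shows that some point of $\intr K$ has at least seven barycentric cuts. For $n=5$ and $n=6$, this is at least $n+1$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Every convex body of dimension at least four has a point with seven barycentric cuts, so Gr\"unbaum's conjecture is now known for all $n\le6$. We have not settled it for any $n\ge7$. The obstacle to reaching nine cuts by our method is that \eqref{eq:gap} would fail. The cycle $X_p$ would then have to include critical points of higher index, and the sets $Y_p$ would no longer have to be acyclic.

The true bound does grow with the dimension, at least along a subsequence. Karasev~\cite{Karasev} proved that if $q$ is a power of two and $q(d+1)<2^j-1$, then every continuous map $\RP^{2^j-2-d}\to\R^{2^j-2}$ takes the same value at $q$ distinct points. For $n=2^j-2$ with $j\ge3$, take $d=1$ and $q=2^{j-2}$, and apply this to the map that sends a direction to the centroid of the orthogonal section bisecting the volume of $K$. We obtain a point with at least $(n+2)/4$ barycentric cuts. A bound that tends to infinity with $n$ in all dimensions would be a natural next step.

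\end{document}
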